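\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}

\title{Scalable and Jointly Private Packing via a Fixed Surcharge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Huang and Zhu (ICALP 2019): packing problems with $n$ agents and $m$ resources can be solved up to an additive $\alpha n$ error, under $(\epsilon,\delta)$-joint differential privacy and in time linear in $n$, once each resource has supply $\tilde{O}(\sqrt{m}/(\alpha\epsilon))$.
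Their algorithm adapts its step sizes, noise scales, and stopping time to the data.
We show that all three can be fixed in advance if a small surcharge is added to every price.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A hospital must divide $m$ scarce resources, $b$ units of each, among $n$ patients.
Every patient needs a bundle of resources and has a value for receiving it, and the hospital wants to maximize the total value.
Needs and values are confidential.
Yet the allocation can betray them: if the other patients find that a rare drug has run short, they may work out who is taking it.
Joint differential privacy rules this out.
It asks that what all the other agents receive, taken together, depend very little on any one agent's data.

Such a guarantee is affordable when supplies are large.
Huang and Zhu~\cite{HZ18} show that $b \ge \tilde{O}\big(\frac{\sqrt{m}}{\alpha\epsilon}\big)$ suffices for privacy level $\epsilon$ and additive error $\alpha n$, using an algorithm that takes time cubic in $n$.
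In a second paper~\cite{HZ19}, they reach the same supply bound in linear time.

The speedup comes from choosing each step size according to the current demands, and this choice accounts for much of their proof.
The noise scale has to follow the step size, so they compare truncated Laplace distributions of different scales.
The privacy cost of a round becomes random, so they prove a variance-sensitive martingale inequality and use it to rework the composition theorem.
The stopping time is sensitive, so it calls for a private counter, and bounding it takes a separate argument.
This suggests a question:

\begin{quote}
\em
Can the same guarantees be had with a step size, a noise scale, and a number of rounds that are chosen before seeing the data?
\end{quote}

\subsection{Our Contributions}

We show that they can, and thereby obtain a simpler proof of the main theorem of~\cite{HZ19}.
We state it with explicit parameters.

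\begin{theorem}
\label{thm:main}
For any $\epsilon > 0$ and $\alpha, \beta, \delta \in (0,1)$, some $(\epsilon,\delta)$-jointly differentially private algorithm has the following properties:
\begin{enumerate}
\item with probability at least $1-\beta$, its output is feasible and has value at least $\opt - \alpha n$, whenever
\begin{equation}
\label{eq:supply}
b \ge \frac{28}{\alpha\epsilon} \sqrt{(m+1) \cdot \ln\frac{2(m+1)}{\beta} \cdot \Big( \epsilon + 2\ln\frac{1}{\delta} \Big)} ~;
\end{equation}
\item it always stops within $O\big(\frac{m \ln(m+1)}{\alpha^2}\big)$ rounds, each of which takes $O(nm)$ time.
\end{enumerate}
\end{theorem}

The bound~\eqref{eq:supply} is $\tilde{O}\big(\frac{\sqrt{m}}{\alpha\epsilon}\big)$ throughout the usual range $\epsilon = O(\ln(2/\delta))$.\footnote{This range, which includes all $\epsilon \le 1$, is implicit in~\cite{HZ19}. The composition argument there bounds the expected privacy loss by $\epsilon^2/\ln(2/\delta)$, and needs this quantity to be $O(\epsilon)$.}
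The number of rounds is the same as in~\cite{HZ19}, and here it holds with certainty.

As in earlier work, the algorithm posts prices, lets each agent take her bundle if it is worth its price, updates the prices multiplicatively using noisy demands, and averages the allocations over the rounds.
The obstacle to a fixed step size is that the demand for a cheap resource may be as large as $n$, far above its supply.

Our observation is that it suffices to keep resources from becoming too cheap.
We add to every price a fixed \emph{surcharge} of order $\frac{\alpha n}{mb}$.
An optimal solution uses at most $mb$ units in all, so the surcharge costs it only $O(\alpha n)$.
On the other hand, the agents are willing to spend at most $n$ in total, so no demand can exceed its supply by more than a factor $O(m/\alpha)$.
Better still, if the surcharge \emph{equals the step size} in normalized units, then it pays for the second-order term of the multiplicative update (Lemma~\ref{lem:round}).

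The rest is short.
A single potential function yields one inequality that contains both optimality and feasibility (Lemma~\ref{lem:regret}).
Privacy is the usual calculation for a fixed number of Gaussian measurements (Lemma~\ref{lem:privacy}).
The running time can be read off the pseudocode.
No regret bound, martingale inequality, or composition theorem is assumed.
Table~\ref{tab:summary} compares the algorithms.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & Step, noise, stopping time & Supply & Time (in $n$) \\
\hline
Huang and Zhu~\cite{HZ18}, offline & fixed & $\tilde{O}\big(\frac{\sqrt{m}}{\alpha\epsilon}\big)$ & $O(n^3)$ \\
\hline
Huang and Zhu~\cite{HZ18}, online & fixed & $\tilde{O}\big(\frac{\sqrt{mn}}{\alpha\epsilon}\big)$ & $O(n)$ \\
\hline
Huang and Zhu~\cite{HZ19} & data-dependent & $\tilde{O}\big(\frac{\sqrt{m}}{\alpha\epsilon}\big)$ & $O(n)$ \\
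\hline
\textbf{This paper} & fixed & $\tilde{O}\big(\frac{\sqrt{m}}{\alpha\epsilon}\big)$ & $O(n)$ \\
\hline
\end{tabular}
\caption{Jointly private packing algorithms based on multiplicative price updates.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

Differential privacy is due to Dwork et al.~\cite{DMNS06}, and its joint version to Kearns et al.~\cite{KPRU14}.
Hsu et al.~\cite{HHRRW16} introduce the billboard argument, by which private prices yield a jointly private allocation.
Hsu et al.~\cite{HHRW16} compute such prices by dual gradient descent with Gaussian noise.
The two papers of Huang and Zhu~\cite{HZ18,HZ19} are the closest to this one.
From them we take the multiplicative update on the dual, the dummy resource, the price scale $2n/b$, and the way optimality and feasibility are extracted from a regret bound.

Among later works, Chen and Chua~\cite{CC24} bound the optimality gap and constraint violation of noisy dual mirror descent for jointly private convex allocation.
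Ene et al.~\cite{ENNV26} solve positive linear programs in a different model, in which constraints are private and some may be violated; they control the width by truncating matrix entries.
We know of no earlier proof of Theorem~\ref{thm:main} other than that of~\cite{HZ19}.

Without privacy, width reduction for packing goes back to Plotkin et al.~\cite{PST95}, and Garg and K\"onemann~\cite{GK07} avoid dependence on the width by varying the step size.
Our surcharge is modeled instead on the uniform exploration in the Exp3 bandit algorithm of Auer et al.~\cite{ACFS02}.
A demand is bounded by the reciprocal of its price, much as an importance-weighted reward is bounded by the reciprocal of its probability, and Lemma~\ref{lem:round} adapts their second-order estimate.
Bounding an exponential potential in expectation and then applying Markov's inequality is a device used by Grigoriadis and Khachiyan~\cite{GK95} for matrix games.
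The calculation in Section~\ref{sec:privacy} is the standard one for composing Gaussian mechanisms (see, e.g., Bun and Steinke~\cite{BS16}).

\section{Model}
\label{sec:model}

We write $[n] = \{1, \dots, n\}$.
Arithmetic operations, exponentials, and Gaussian samples take unit time.

\paragraph*{Packing}
A dataset $\D$ lists, for every agent $i \in [n]$, a value $v_i \in [0,1]$ and a demand $a_{ij} \in [0,1]$ for every resource $j \in [m]$.
The numbers $n$ and $m$ and the supply $b > 0$ of each resource are public.
(Unequal supplies $b_j$ reduce to $b = \min_j b_j$ on multiplying $a_{ij}$ by $b/b_j$.)
An allocation is a vector $x \in X = [0,1]^n$.
Its value is $\sum_i v_i x_i$, and it is feasible if $\sum_i a_{ij} x_i \le b$ for all $j \in [m]$.
Let $x^*$ be a feasible allocation of maximum value, and let $\opt$ be that value.
As in~\cite{HZ19}, allocations are fractional.\footnote{Huang and Zhu suggest independent rounding to obtain integral allocations. Each agent can round on her own, so this applies equally to our output and preserves joint privacy. For either algorithm, the Chernoff bound for that step asks for $b = \Omega(\alpha^{-2} \ln(m/\beta))$.}

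\paragraph*{Differential Privacy and Joint Differential Privacy}
Call two datasets $i$-neighbors if they agree on every agent except possibly $i$.

\begin{definition}[\cite{DMNS06,KPRU14}]
A randomized algorithm $\mathcal{A}$ is \emph{$(\epsilon,\delta)$-differentially private} if
\[
\Pr\big[\mathcal{A}(\D) \in S\big] \le e^{\epsilon} \cdot \Pr\big[\mathcal{A}(\D') \in S\big] + \delta
\]
for every agent $i$, all $i$-neighbors $\D, \D'$, and every measurable set $S$.
An algorithm with outputs in $X$ is \emph{$(\epsilon,\delta)$-jointly differentially private} if this holds with $\mathcal{A}(\cdot)$ replaced by $\mathcal{A}(\cdot)_{-i}$, the allocation to the agents other than $i$.
\end{definition}

\section{Technical Preliminaries}
\label{sec:prelim}

\subsection{Lagrangian}

Let $M = m+1$.
Define the \emph{normalized value} of an allocation, and its \emph{load} on each resource, by
\[
u(x) = \frac{1}{2n} \sum_{i \in [n]} v_i x_i ~,
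\qquad
\ell_j(x) = \frac{1}{b} \sum_{i \in [n]} a_{ij} x_i \quad (j \in [m]) ~,
\qquad
\ell_M(x) = 1 ~.
\]
Resource $M$ is a dummy that is always exactly full.
Thus $x \in X$ is feasible if and only if all its loads are at most $1$.
Note that $0 \le u(x) \le \frac12$, and put $u^* = u(x^*)$.

Given nonnegative multipliers $r_1, \dots, r_M$, set the unit price of resource $j \in [m]$ to $\frac{2n}{b} r_j$.
The \emph{best response to $r$} is the allocation $x$ with $x_i = 1$ if $v_i \ge \frac{2n}{b} \sum_{j \in [m]} a_{ij} r_j$, and $x_i = 0$ otherwise.
Term by term, it maximizes over $X$ the expression
\[
\frac{1}{2n} \sum_{i \in [n]} \Big( v_i - \frac{2n}{b} \sum_{j \in [m]} a_{ij} r_j \Big) x_i = u(x) - \sum_{j \in [m]} r_j \ell_j(x) ~.
\]
Since $\ell_M$ is constant, the best response $x$ therefore satisfies
\begin{equation}
\label{eq:best}
\sum_{j \in [M]} r_j \big( \ell_j(x) - \ell_j(x') \big) \le u(x) - u(x') \qquad \text{for all } x' \in X ~.
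\end{equation}

\subsection{Gaussian Distributions}

If $z \sim \N(0,\sigma^2)$, then
\begin{equation}
\label{eq:gauss}
\E\big[e^{sz}\big] = e^{s^2\sigma^2/2} \quad (s \in \mathbb{R}) ~,
\qquad
\Pr[z < -s] \le e^{-s^2/(2\sigma^2)} \quad (s \ge 0) ~.
\end{equation}
The average of $T$ independent copies of $z$ has distribution $\N(0,\sigma^2/T)$.
For a random variable $Z$ and a real number $k \ge 1$, we write $\|Z\|_k = \E\big[|Z|^k\big]^{1/k}$, and recall that this is a norm.

\section{Our Algorithm}
\label{sec:algo}

Algorithm~\ref{alg:main} keeps a weight for each resource, including the dummy.
We assume~\eqref{eq:supply} from now on.
If this public condition fails, the algorithm outputs $0$, which is perfectly private.

\begin{algorithm}[ht]
\caption{Private Dual Multiplicative Weights with a Fixed Surcharge}
\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} dataset $\D$; supply $b$.
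\Statex \textbf{Parameters:}
$\gamma = \frac{\alpha}{16}$, \quad
$\eta = \frac{\gamma}{M}$, \quad
$T = \big\lceil \frac{2M \ln M}{\gamma^2} \big\rceil$, \quad
$k = \frac{\ln(2M/\beta)}{\ln M}$, \quad
$\sigma^2 = \frac{M}{k}$.
\State Set $w^1_j = 1$ for all $j \in [M]$.
\For{$t = 1, \dots, T$}
\State Set $q^t_j = w^t_j / W^t$ for all $j \in [M]$, where $W^t = \sum_{j \in [M]} w^t_j$.
\State Let $x^t$ be the best response to the multipliers $r_j = q^t_j + \eta$.
\State Post $y^t_j = \ell_j(x^t) + z^t_j$ for all $j \in [M]$, with independent $z^t_j \sim \N(0,\sigma^2)$.
\State Set $w^{t+1}_j = w^t_j \exp(\eta y^t_j)$ for all $j \in [M]$.
\EndFor
\Statex \textbf{Output:} $\bar{x}/(1+8\gamma)$, where $\bar{x} = \frac1T \sum_{t=1}^T x^t$. Agent $i$ is told only coordinate $i$.
\end{algorithmic}
\end{algorithm}

\medskip\noindent
\textbf{Surcharge:~}
The term $+\eta$ in line~4 is the surcharge, and the same $\eta$ is the step size in line~6.

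\medskip\noindent
\textbf{Noise Scale:~}
The parameter $k \ge 1$ satisfies $M^{-k} = \frac{\beta}{2M}$.
It lets us lower the failure probability by adding less noise, so that the number of rounds does not depend on $\beta$.

\section{Utility and Time Complexity}
\label{sec:utility}

Nothing in this section uses the supply condition~\eqref{eq:supply}, which is needed only for privacy.

\subsection{No-regret Lemma}

We first bound the factor by which the total weight would grow in one round if there were no noise.

\begin{lemma}
\label{lem:round}
In every round $t$,
\[
\sum_{j \in [M]} q^t_j \, e^{\eta \ell_j(x^t)} \le \exp\Big( \eta \big( 1 + \gamma + u(x^t) - u^* \big) \Big) ~.
\]
\end{lemma}

\begin{proof}
Write $q_j = q^t_j$ and $\ell_j = \ell_j(x^t)$.
Taking $x' = 0$ in~\eqref{eq:best} gives $\sum_{j \in [m]} (q_j + \eta) \ell_j \le u(x^t) \le 1$.
Hence $\eta \ell_j \le 1$ and $q_j \ell_j \le 1$ for all $j \in [m]$.
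Both bounds also hold for $j = M$, as $\ell_M = 1$.
Since $e^s \le 1 + s + s^2$ for $s \in [0,1]$, they imply
\begin{equation}
\label{eq:second-order}
q_j e^{\eta \ell_j} \le q_j + \eta q_j \ell_j + \eta^2 q_j \ell_j^2 \le q_j + \eta (q_j + \eta) \ell_j ~.
\end{equation}
Next take $x' = x^*$ in~\eqref{eq:best}.
All loads of $x^*$ are at most $1$, and $\sum_{j \in [M]} (q_j + \eta) = 1 + \gamma$, so
\[
\sum_{j \in [M]} (q_j + \eta) \ell_j \le 1 + \gamma + u(x^t) - u^* ~.
\]
The lemma follows by summing~\eqref{eq:second-order} over $j \in [M]$ and using $1 + s \le e^s$.
\end{proof}

Multiplying over the rounds, with the noise included, gives the no-regret lemma.

\begin{lemma}
\label{lem:regret}
With probability at least $1 - \beta$,
\begin{equation}
\label{eq:regret}
\max_{j \in [M]} \ell_j(\bar{x}) \le 1 + 4\gamma + u(\bar{x}) - u^* ~.
\end{equation}
\end{lemma}

\begin{proof}
For $0 \le t \le T$, with $W^{t+1} = \sum_j w^{t+1}_j$, define the potential
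\[
\Phi_t = W^{t+1} \exp\Big( -\eta \sum_{s=1}^t \big( 1 + 2\gamma + u(x^s) - u^* \big) \Big) ~.
\]
Condition on the noise of the rounds before $t$, which fixes $w^t$, $x^t$, and $\Phi_{t-1}$.
By~\eqref{eq:gauss}, we have $\|e^{\eta z^t_j}\|_k = e^{k\eta^2\sigma^2/2} = e^{\eta\gamma/2}$.
The triangle inequality and Lemma~\ref{lem:round} then give
\[
\big\| W^{t+1} \big\|_k
\le W^t \sum_{j \in [M]} q^t_j \, e^{\eta \ell_j(x^t)} \, \big\| e^{\eta z^t_j} \big\|_k
\le W^t \exp\Big( \eta \big( 1 + 2\gamma + u(x^t) - u^* \big) \Big) ~.
\]
In other words, the conditional expectation of $\Phi_t^k$ is at most $\Phi_{t-1}^k$.
Hence $\E[\Phi_T^k] \le \Phi_0^k = M^k$, and Markov's inequality gives $\Pr[\Phi_T > M^2] \le M^{-k}$.

Let $\bar{z}_j = \frac1T \sum_t z^t_j$.
By~\eqref{eq:gauss}, we have $\Pr[\bar{z}_j < -\gamma] \le e^{-\gamma^2 T/(2\sigma^2)} \le M^{-k}$ for each $j$.
So, except with probability $(M+1) M^{-k} \le \beta$, we have $\Phi_T \le M^2$ and $\bar{z}_j \ge -\gamma$ for all $j \in [M]$.
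In that case, because $\ell_j$ and $u$ are affine, every $j \in [M]$ satisfies
\[
\exp\Big( \eta T \big( \ell_j(\bar{x}) - \gamma \big) \Big)
\le w^{T+1}_j \le W^{T+1}
\le M^2 \exp\Big( \eta T \big( 1 + 2\gamma + u(\bar{x}) - u^* \big) \Big) ~.
\]
Take logarithms, divide by $\eta T$, and use $\frac{2 \ln M}{\eta T} \le \gamma$.
\end{proof}

In the next two subsections, we assume~\eqref{eq:regret} and write $\lambda$ for its left-hand side.
The dummy resource ensures that $\lambda \ge 1$.

\subsection{Approximate Optimality}

From $\lambda \ge 1$ we get $u(\bar{x}) \ge u^* - 4\gamma$, so the value of $\bar{x}$ is at least $\opt - 8\gamma n$.
This value is at most $n$, so dividing by $1 + 8\gamma$ loses at most another $8\gamma n$.
The output thus has value at least $\opt - 16\gamma n = \opt - \alpha n$.

\subsection{Feasibility}

The allocation $\bar{x}/\lambda$ is feasible, so $u(\bar{x}) \le \lambda u^*$.
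Substituting this in~\eqref{eq:regret} and using $u^* \le \frac12$ gives
\[
\lambda - 1 \le 4\gamma + (\lambda - 1) u^* \le 4\gamma + \tfrac12 (\lambda - 1) ~.
\]
Therefore $\lambda \le 1 + 8\gamma$, and the output $\bar{x}/(1+8\gamma)$ is feasible.

\subsection{Time Complexity}

There are exactly $T = O\big(\frac{m \ln(m+1)}{\alpha^2}\big)$ rounds.
In each of them, the best response, the loads, and the new weights are computed in $O(nm)$ time.

\section{Privacy}
\label{sec:privacy}

We show that the posted numbers are private, and then pass to the allocation.

\begin{lemma}
\label{lem:privacy}
The array $y = (y^t_j)_{t \in [T], j \in [M]}$ is $(\epsilon,\delta)$-differentially private.
\end{lemma}

\begin{proof}
Let $\theta = \frac{2\ln(1/\delta)}{\epsilon}$.
Since $T \le \frac{3M \ln M}{\gamma^2}$, we have $kT \le \frac{768 M \ln(2M/\beta)}{\alpha^2}$.
As $768 \le 28^2$, condition~\eqref{eq:supply} implies
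\begin{equation}
\label{eq:budget}
(\theta + 1) \, kT \le \epsilon b^2 ~.
\end{equation}

Fix $i$-neighbors $\D$ and $\D'$, and let $f$ and $f'$ be the densities of $y$ under them.
The posts $y^1, \dots, y^{t-1}$ determine the multipliers of round $t$, without reference to the dataset.
Let $\Delta^t_j$ be the load on resource $j$ of the best response to these multipliers under $\D$, minus the corresponding load under $\D'$.
Only agent $i$ contributes to this difference, so $|\Delta^t_j| \le 1/b$.

Run the algorithm on $\D$.
Each of $f$ and $f'$ is a product of conditional Gaussian densities, so the privacy loss is
\[
\Lambda = \ln \frac{f(y)}{f'(y)} = \sum_{t=1}^T \Lambda_t ~,
\qquad \text{where} \quad
\Lambda_t = \sum_{j \in [M]} \frac{(z^t_j + \Delta^t_j)^2 - (z^t_j)^2}{2\sigma^2} ~.
\]
Given the earlier rounds, the $\Delta^t_j$ are fixed and the $z^t_j$ are independent $\N(0,\sigma^2)$ variables.
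By~\eqref{eq:gauss} and $\sigma^2 = M/k$,
\[
\E\big[ e^{\theta \Lambda_t} \,\big|\, y^1, \dots, y^{t-1} \big]
= \exp\bigg( \frac{\theta(\theta+1)}{2\sigma^2} \sum_{j \in [M]} (\Delta^t_j)^2 \bigg)
\le \exp\bigg( \frac{\theta(\theta+1) k}{2b^2} \bigg) ~.
\]
Applying this for $t = T, \dots, 1$ and using~\eqref{eq:budget}, we get $\E[e^{\theta\Lambda}] \le e^{\theta\epsilon/2}$.
By Markov's inequality, $\Pr[\Lambda > \epsilon] \le e^{-\theta\epsilon/2} = \delta$.
Outside this event $f(y) \le e^\epsilon f'(y)$, so $\int_S f \le e^\epsilon \int_S f' + \delta$ for every measurable set $S$.
\end{proof}

It remains to apply the billboard argument of Hsu et al.~\cite{HHRRW16}.
Each agent's output is determined by $y$ and her own data.
Hence, for $i$-neighbors $\D$ and $\D'$, the allocation to the agents other than $i$ is the same function $g(y)$ under both datasets.
Lemma~\ref{lem:privacy}, applied to the sets $g^{-1}(S)$, shows that Algorithm~\ref{alg:main} is $(\epsilon,\delta)$-jointly differentially private.
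Together with Section~\ref{sec:utility}, this proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{10}

\bibitem{ACFS02}
Peter Auer, Nicol\`o Cesa-Bianchi, Yoav Freund, and Robert~E. Schapire.
\newblock The nonstochastic multiarmed bandit problem.
\newblock {\em SIAM Journal on Computing}, 32(1):48--77, 2002.

\bibitem{BS16}
Mark Bun and Thomas Steinke.
\newblock Concentrated differential privacy: Simplifications, extensions, and lower bounds.
\newblock In {\em TCC}, pages 635--658, 2016.

\bibitem{CC24}
Du~Chen and Geoffrey~A. Chua.
\newblock Noisy dual mirror descent: A near optimal algorithm for jointly-DP convex resource allocation.
\newblock In {\em NeurIPS}, 2024.

\bibitem{DMNS06}
Cynthia Dwork, Frank McSherry, Kobbi Nissim, and Adam Smith.
\newblock Calibrating noise to sensitivity in private data analysis.
\newblock In {\em TCC}, pages 265--284, 2006.

\bibitem{ENNV26}
Alina Ene, Huy~L. Nguyen, Ta~Duy Nguyen, and Adrian Vladu.
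\newblock Solving positive linear programs with differential privacy.
\newblock arXiv:2604.26838, 2026.

\bibitem{GK07}
Naveen Garg and Jochen K\"onemann.
\newblock Faster and simpler algorithms for multicommodity flow and other fractional packing problems.
\newblock {\em SIAM Journal on Computing}, 37(2):630--652, 2007.

\bibitem{GK95}
Michael~D. Grigoriadis and Leonid~G. Khachiyan.
\newblock A sublinear-time randomized approximation algorithm for matrix games.
\newblock {\em Operations Research Letters}, 18(2):53--58, 1995.

\bibitem{HHRRW16}
Justin Hsu, Zhiyi Huang, Aaron Roth, Tim Roughgarden, and Zhiwei~Steven Wu.
\newblock Private matchings and allocations.
\newblock {\em SIAM Journal on Computing}, 45(6):1953--1984, 2016.

\bibitem{HHRW16}
Justin Hsu, Zhiyi Huang, Aaron Roth, and Zhiwei~Steven Wu.
\newblock Jointly private convex programming.
\newblock In {\em SODA}, pages 580--599, 2016.

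\bibitem{HZ18}
Zhiyi Huang and Xue Zhu.
\newblock Near optimal jointly private packing algorithms via dual multiplicative weight update.
\newblock In {\em SODA}, pages 343--357, 2018. arXiv:1905.00812.

\bibitem{HZ19}
Zhiyi Huang and Xue Zhu.
\newblock Scalable and jointly differentially private packing.
\newblock In {\em ICALP}, pages 73:1--73:12, 2019. arXiv:1905.00767.

\bibitem{KPRU14}
Michael Kearns, Mallesh Pai, Aaron Roth, and Jonathan Ullman.
\newblock Mechanism design in large games: Incentives and privacy.
\newblock In {\em ITCS}, pages 403--410, 2014.

\bibitem{PST95}
Serge~A. Plotkin, David~B. Shmoys, and \'Eva Tardos.
\newblock Fast approximation algorithms for fractional packing and covering problems.
\newblock {\em Mathematics of Operations Research}, 20(2):257--301, 1995.

\end{thebibliography}

\end{document}
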